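\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\ddc}{dd^c}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{setup}[thm]{Setup}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\step}[1]{\medskip\noindent\emph{#1}}

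\title{Entropy and the Branching of Weak Geodesics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that finite entropy is the sharp condition preventing weak geodesics of
K\"ahler potentials from branching. On a polarized manifold, two finite-energy
geodesics of finite K-energy coincide if they agree at two times, or if they
leave a K\"ahler potential with the same tangent. Neither continuity nor
boundedness is assumed. We also prove a double-logarithmic stability estimate
for the initial value problem, whose constant depends on the geodesics only
through bounds on entropy and length. Conversely, a smooth geodesic on \(\CP^1\)
has a second, bounded continuation whose Monge--Amp\`ere densities lie in
\(L(\log L)^\alpha\) for every \(\alpha<1\).
\end{abstract}

\maketitle

\section{Introduction}

Geodesics in the space of K\"ahler potentials solve a homogeneous complex
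Monge--Amp\`ere equation \cite{Sem92,Don99}. They exist in the class
\(C^{1,1}\) between smooth potentials \cite{Chen00,CTW17}, and in a weak sense
between any two points of the metric completion \(\cE^1\) \cite{Dar15}. The
variational theory of constant scalar curvature metrics uses the part of
\(\cE^1\) where the K-energy is finite, that is, where the Monge--Amp\`ere
measure has finite entropy. This set is geodesically convex \cite{BB17,BDL17}
and has good compactness properties \cite{BBEGZ19}. Its elements have little
regularity: in dimension at least two they can be unbounded \cite{DGL21}.

Darvas asked whether a bounded weak geodesic is determined by its initial
tangent, or whether geodesics can branch as they do in a tree
\cite[Question~5.1]{Dar26}. Uniqueness holds for nondegenerate geodesics of
class \(C^3\) \cite{RZ17}. Xiao \cite{Xiao26} showed that it fails for bounded
rays on \(\CP^1\). We prove that the dividing line is the entropy, so that
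branching never occurs where the K-energy is finite.

Throughout, \(X\) is a connected projective manifold of dimension \(n\), and
\(\omega\) is a K\"ahler form in the first Chern class of a line bundle \(L\).
Put \(V=\int_X\omega^n\), and for \(u\in\cE^1\) set
\[
 \mu_u=V^{-1}(\omega+\ddc u)^n,
 \qquad
 \Ent(u)=\int_X\log\frac{\mu_u}{\mu_0}\,d\mu_u\in[0,\infty].
\]
For \(A>0\), let
\[
 \cK_A=\{u\in\cE^1 \mid \Ent(u)\leq A,\ d_1(0,u)\leq A\}.
\]

\subsection{Uniqueness and stability}

\begin{thmA}[Finite-entropy geodesics do not branch]
Let \((u_t)\) and \((v_t)\), \(0\leq t\leq1\), be geodesics in \(\cE^1\) whose
endpoints have finite entropy. Assume one of the following.
\begin{enumerate}
\item[(i)] \(u_t=v_t\) for two distinct values of \(t\).
\item[(ii)] \(u_0=v_0\) is a smooth K\"ahler potential, and
\(\dot u_0=\dot v_0\) almost everywhere.
\end{enumerate}
Then \(u_t=v_t\) for every \(t\in[0,1]\).
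\end{thmA}

Thus a nonconstant segment has at most one maximal extension of finite
K-energy. Rays of finite K-energy slope from a K\"ahler potential, which are the
rays used in K-stability, are determined by their initial tangents. The
zero-contact sets of a maximal test curve are the superlevel sets of the initial
tangent of its ray \cite[Section~5]{Dar26}. Hence, in contrast with
\cite[Proposition~5.1]{Xiao26}, maximal test curves with finite-entropy rays are
determined by their contact sets.

Every geodesic in \(\cE^1\), branching or not, is a limit of \(C^{1,1}\)
geodesics. Theorem~A therefore cannot be obtained by approximation from a
uniqueness statement for regular geodesics. It rests on estimates that involve
no derivative bounds, such as the following one. Here \(W_1\) is the Wasserstein
distance on \((X,\omega)\).

\begin{thmB}[Stability under an entropy bound]
Let \((u_t)\) and \((v_t)\) be geodesics with \(u_0=v_0=0\) and
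\(u_1,v_1\in\cK_A\). If
\(\|\dot u_0-\dot v_0\|_{L^1(\mu_0)}\leq\epsilon\leq1/20\), then for \(0<t<1\),
\[
 W_1(\mu_{u_t},\mu_{v_t})\leq\frac{C}{\log\log(1/\epsilon)},
\]
where \(C\) depends only on \((X,L,\omega)\), \(A\) and \(t\).
\end{thmB}

Theorems~A and~B are deduced in Section~\ref{sec:unique} from
Theorem~\ref{thm:main}.

The proof has two parts. First, we approximate the geodesic by Bergman geodesics
and take the common zeros of \(n\) random sections. These are curves covering
the time strip, and a bound on the entropy bounds their number of branch points
per sheet. In the limit, most of the Monge--Amp\`ere mass over a thin rectangle
is carried by holomorphic graphs (Theorem~\ref{thm:leaves}). Second, we show
that these graphs follow a finite-dimensional unitary flow, which the initial
data determine up to a controlled error in trace norm. This matches the graphs
of the two geodesics along one side of the rectangle, and analytic continuation
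does the rest.

Several ingredients come from earlier work. The formula counting branch points
is a probabilistic form of Paul's expression of the K-energy through the
hyperdiscriminant \cite{Paul12}. For smooth endpoints, Phong--Sturm \cite{PS06}
proved that Bergman geodesics have Monge--Amp\`ere mass \(O(1/k)\). The passage
from curves of controlled genus to families of discs is due to Dujardin, de
Th\'elin and Dinh \cite{Duj03,dT04,Dinh05}. We rely on Berndtsson's comparison
of geodesics with Bergman geodesics \cite{Bern09,Bern18}. Monge--Amp\`ere leaves
were constructed for \(C^3\) solutions in \cite{BK77} and for \(C^2\) solutions
in \(\CC^2\) in \cite{YY26}; they need not exist for \(C^{1,\alpha}\) solutions
\cite{Duj10}. Chen--Tian \cite{CT08} studied the K-energy by means of such
leaves. In optimal transport, Rajala--Sturm \cite{RS14} derived non-branching
from convexity of entropy by a different argument.

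Our proof needs sections of \(L\), and we do not treat transcendental K\"ahler
classes.

\subsection{Sharpness of the entropy condition}

Finite entropy means that the Monge--Amp\`ere density lies in \(L\log L\). The
power of the logarithm cannot be lowered.

\begin{thmC}[Branching below \(L\log L\)]
On \((\CP^1,\omega_{\mathrm{FS}})\), let
\[
 u_t=\log\frac{1+e^t|z|^2}{1+|z|^2},\qquad -1\leq t\leq1 .
\]
There is a bounded weak geodesic \((v_t)\) such that \(v_t=u_t\) for
\(t\leq0\) and \(v_t\neq u_t\) for \(t>0\). Moreover
\(\mu_{v_t}=\rho_t\mu_0\), where
\[
 \sup_t\int_{\CP^1}\rho_t\log^\alpha(e+\rho_t)\,d\mu_0<\infty
 \qquad\text{for every }\alpha\in[0,1).
\]
\end{thmC}

Theorem~C is proved in Section~\ref{sec:sharp}. Both parts of Theorem~A fail for
this pair, and taking products gives examples in every dimension. The
construction uses Xiao's idea of redistributing polar mass, with the Vitali
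packing replaced by a rapidly convergent series of the type introduced by Wolff
and Denjoy \cite{Wol21,Den24}.

\subsection*{Structure of the paper}

Section~\ref{sec:prelim} recalls finite-energy geodesics and their quantization.
Section~\ref{sec:quant} gives quantization estimates that are uniform on
\(\cK_A\). Section~\ref{sec:leaves} constructs the holomorphic leaves, and
Section~\ref{sec:unique} proves Theorems~A and~B. Section~\ref{sec:sharp}
contains the example.

\section{Preliminaries}\label{sec:prelim}

\begin{setup}[Normalizations]
We take \(\ddc=\frac{i}{2\pi}\partial\bar\partial\) and fix a metric \(h\) on
\(L\) with curvature \(\omega\). Replacing \(L\) by a power only rescales the
potentials, so we assume that
\[
 L\text{ is very ample},\qquad \omega+\Ric\omega\geq0 .
\]
Write \(s=t+i\theta\), and let \(p\colon\CC\times X\to\CC\) be the projection. We
regard a path \((\psi_t)\) as a function of \((s,x)\) and put
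\(\Omega_\psi=\omega+\ddc\psi\). The path is a \emph{subgeodesic} if
\(\Omega_\psi\geq0\). For a function \(g(t)\) we have
\(\ddc g=\frac1{4\pi}g''\,dt\wedge d\theta\).

The integer \(k\) is large in terms of \((X,L,h)\). Constants \(C\) and
\(O(\cdot)\) may depend on \((X,L,h)\), on \(A\), and on the fixed times
\(a,b,\tau,t\) in a statement. They never depend on \(k\), on the width \(r\)
introduced below, or on the geodesics.
\end{setup}

\subsection{Finite energy and entropy}

Let \(E\) be the Monge--Amp\`ere energy, with \(E(0)=0\) and
\(dE|_u=\mu_u\). We use the following facts from \cite{Dar15,BBEGZ19}. For
\(u,v\in\cE^1\),
\begin{gather}
 \int(v-u)\,d\mu_v\leq E(v)-E(u)\leq\int(v-u)\,d\mu_u,\label{eq:concave}\\
 \int|u-v|\,d\mu_u\leq C\,d_1(u,v).\label{eq:darvas}
\end{gather}
Also \(|E(u)-E(v)|\leq d_1(u,v)\), with equality when \(u\leq v\). In
particular,
\begin{equation}\label{eq:max}
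 d_1(\max\{u,v\},u)\leq\int(v-u)^+\,d\mu_u .
\end{equation}
The function \(\sup_Xu\) is bounded on \(d_1\)-bounded sets. The maps
\(u\mapsto\int u\,d\mu_u\) and \(u\mapsto\mu_u\) are \(d_1\)-continuous, the
latter for the weak topology. The measure \(\mu_u\) determines \(u\) up to a
constant \cite{Dinew09}.

The geodesic joining two points of \(\cE^1\) is the decreasing limit of the
\(C^{1,1}\) geodesics joining smooth decreasing approximations of these points.
It is a subgeodesic and a \(d_1\)-geodesic, and \(E\) is affine along it. Its
restriction to a subinterval is the geodesic joining the new endpoints.

The K-energy is the sum of \(\Ent\) and of terms that are bounded on
\(d_1\)-bounded sets, and it is convex along geodesics \cite{BB17,BDL17}. Hence
a geodesic with endpoints in \(\cK_A\) stays in \(\cK_{A'}\), where \(A'\) is
controlled by \(A\). For probability measures \(\mu,\nu\), we also use the
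entropy inequality
\begin{equation}\label{eq:gibbs}
 \int f\,d\mu\leq\int\log\frac\mu\nu\,d\mu+\log\int e^f\,d\nu .
\end{equation}

If \(u_0=0\) and \(u_1\in\cK_A\), then \(u_t/t\) decreases to
\(\dot u_0\leq u_1\) as \(t\downarrow0\), and
\begin{equation}\label{eq:tangent}
 \int\dot u_0\,d\mu_0=E(u_1),\qquad \|\dot u_0\|_{L^1(\mu_0)}\leq C .
\end{equation}
Indeed, \eqref{eq:concave} gives \(\int u_t/t\,d\mu_0\geq E(u_1)\). Conversely,
the identity holds for the \(C^{1,1}\) approximations starting at \(0\), and
their tangents dominate \(\dot u_0\). The bound then follows from
\(\dot u_0\leq\sup u_1\).

Finally, a smooth path \(\phi\) satisfies
\(p_*\Omega_\phi^{n+1}=(n+1)V\ddc E(\phi_t)\). For any continuous path \(\psi\),
it follows that
\begin{equation}\label{eq:push}
 V^{-1}p_*(\Omega_\psi\wedge\Omega_\phi^n)
 =\ddc\Bigl(\int(\psi_t-\phi_t)\,d\mu_{\phi_t}+(n+1)E(\phi_t)\Bigr).
\end{equation}

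\subsection{Bergman geodesics}

Let \(N=\dim H^0(X,kL)\). A potential \(u\in\cE^1\) has zero Lelong numbers, so
it defines a Hermitian norm \(H_k(u)\) on \(H^0(X,kL)\) by
\[
 \|\sigma\|^2=\int_X|\sigma|^2_{h^k}\,e^{-(k-1)u}\,d\mu_0 .
\]
For an orthonormal basis \((\sigma_j)\), set
\[
 B_u=\frac1N\sum_j|\sigma_j|^2_{h^k},\qquad
 u^{(k)}=\frac1k\log B_u,\qquad
 \beta_u=B_ue^{-(k-1)u}\mu_0 .
\]
Then \(\beta_u\) is a probability measure. The Bergman kernel expansion
\cite{Zel98} gives
\begin{equation}\label{eq:tcz}
 B_0=1+O(1/k)\quad\text{in }C^4(X).
\end{equation}

Let \(P_x\) be the \(H_k(u)\)-orthogonal projection onto the line spanned by
\(\sum_j\overline{\sigma_j(x)}\sigma_j\). Thus
\(\|P_x\sigma\|^2=|\sigma(x)|^2/(NB_u(x))\). When \(u=0\), the Toeplitz operator
with symbol \(f\) is
\[
 T(f)=N\int f(x)P_x\,d\beta_0(x),
 \qquad
 \langle T(f)\sigma,\sigma\rangle=\int f|\sigma|^2\,d\mu_0 .
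\]
We write \(\|\cdot\|_1\) and \(\|\cdot\|_2\) for the trace and Hilbert--Schmidt
norms.

\begin{defn}[Bergman geodesic]
Let \((u_t)\) be a geodesic and \([a,b]\subset[0,1]\). Choose a basis
\((\sigma_j)\) that is orthonormal for \(H_k(u_a)\) and orthogonal for
\(H_k(u_b)\), with squared \(H_k(u_b)\)-norms \(e^{-(b-a)\lambda_j}\). The
\emph{Bergman geodesic of \(u\) on \([a,b]\)} is
\[
 \psi_t=\frac1k\log\Bigl(\frac1N\sum_je^{(t-a)\lambda_j}|\sigma_j|^2_{h^k}\Bigr).
\]
Its \emph{generator} is the operator \(\Lambda\) with
\(\Lambda\sigma_j=\lambda_j\sigma_j\).
\end{defn}

The formula defines a smooth subgeodesic for all real \(t\). Indeed,
\(k\Omega_\psi\) is the pullback of the Fubini--Study form by the holomorphic
map
\begin{equation}\label{eq:F}
 F(s,x)=\bigl[e^{(s-a)\lambda_j/2}\sigma_j(x)\bigr]_j\in\CP^{N-1}.
\end{equation}

\begin{thm}[Berndtsson]\label{thm:bern}
In this situation:
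\begin{enumerate}
\item[(a)] \((u_t^{(k)})\) is a continuous subgeodesic on \((0,1)\);
\item[(b)] \(\psi_t\geq u_t^{(k)}\) on \([a,b]\), with equality at both ends;
\item[(c)] if \(u_0=0\) and \([a,b]=[0,1]\), then
\(\Lambda\geq(k-1)T(\dot u_0)\).
\end{enumerate}
\end{thm}

The theorem applies because the weight of \(H_k(u_t)\) is a metric on
\(kL-K_X\) with curvature \((k-1)\Omega_u+\omega+\Ric\omega\geq0\). For smooth
endpoints, (a) is in \cite{Bern09,BP08}, and (b) follows from the comparison of
norms in \cite[Proposition~3.1]{Bern18}. Differentiating that comparison at
\(t=0\) gives (c). The general case follows by decreasing approximation, as in
\cite{DLR20}; for (c), the approximating tangents dominate \(\dot u_0\).
Continuity in (a) follows from convexity in \(t\) and dominated convergence.

\section{Quantization under an entropy bound}\label{sec:quant}

The lower bounds in the next proof are slope arguments in the manner of
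\cite{Don05,BB22}. The entropy supplies the matching upper bound.

\begin{prop}[Uniform approximation]\label{prop:approx}
\leavevmode
\begin{enumerate}
\item[(a)] If \(u\in\cK_A\), then \(d_1(u^{(k)},u)\leq C/k\).
\item[(b)] Let \((u_t)\) be a geodesic with endpoints in \(\cK_A\), and let
\(\psi\) be its Bergman geodesic on \([a,b]\). Then
\(d_1(\psi_t,u_t)\leq C/k\) on \([a,b]\).
\item[(c)] If moreover \(u_0=0\) and \([a,b]=[0,1]\), then
\[
 \|\Lambda-(k-1)T(\dot u_0)\|_1\leq CN,\qquad
 \|\dot\psi_0\|_{L^1(\mu_0)}\leq C,
\]
and \(\int\dot\psi_0\,d\mu=E(u_1)+O(1/k)\) for both \(\mu=\mu_0\) and
\(\mu=\mu_{\psi_0}\).
\end{enumerate}
\end{prop}

\begin{proof}
Consider the geodesic from \(0\) to a point \(u=u_1\in\cK_A\), and its Bergman
geodesic \(\psi\) on \([0,1]\). Put \(\ell=N^{-1}\tr\Lambda\). By
Theorem~\ref{thm:bern}(c), \eqref{eq:tangent} and \eqref{eq:tcz},
\begin{equation}\label{eq:ell}
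 \ell\geq(k-1)\int\dot u_0\,d\beta_0= kE(u)+O(1).
\end{equation}
Since \(\Lambda\leq(k-1)\sup u\), this implies \(\sum_j|\lambda_j|\leq CkN\).
Now
\[
 k\dot\psi_0=\frac{1}{NB_0}\sum_j\lambda_j|\sigma_j|^2 ,
\]
so \(\|\dot\psi_0\|_{L^1}\leq C\) and \(k\int\dot\psi_0\,d\beta_0=\ell\). By
\eqref{eq:tcz}, \(\psi_0=O(k^{-2})\) in \(C^4\), and both \(\mu_0\) and
\(\mu_{\psi_0}\) are of the form \((1+O(1/k))\beta_0\). Hence
\(k\int\dot\psi_0\,d\mu=\ell+O(1)\) for either measure. Convexity of
\(E(\psi_t)\) gives
\begin{equation}\label{eq:lower}
 kE(u^{(k)})\geq kE(\psi_0)+k\int\dot\psi_0\,d\mu_{\psi_0}
 \geq\ell-C\geq kE(u)-C .
\end{equation}

Put \(w=\log(\beta_u/\mu_0)\), so that \(k(u^{(k)}-u)=w-u\). By
\eqref{eq:gibbs} and \eqref{eq:darvas},
\[
 k\int(u^{(k)}-u)^+\,d\mu_u\leq\Ent(u)+\log2+\int|u|\,d\mu_u\leq C .
\]
Passing through \(\max\{u^{(k)},u\}\) and using \eqref{eq:max} and
\eqref{eq:lower}, we get
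\[
 d_1(u^{(k)},u)\leq2\int(u^{(k)}-u)^+\,d\mu_u+E(u)-E(u^{(k)})\leq C/k .
\]
This proves (a). It now follows from \eqref{eq:lower} that
\(\ell=kE(u)+O(1)\). The operator \(\Lambda-(k-1)T(\dot u_0)\) is nonnegative,
and its trace is \(O(N)\) by \eqref{eq:ell}. This proves (c).

For (b), the function \(E(\psi_t)-E(u_t)\) is convex. By (a) it is at most
\(C/k\) at \(a\) and \(b\), hence on \([a,b]\). Theorem~\ref{thm:bern}(b) then
gives
\[
 d_1(\psi_t,u_t^{(k)})=E(\psi_t)-E(u_t^{(k)})\leq C/k ,
\]
and we conclude by applying (a) to \(u_t\).
\end{proof}

Entropy is only lower semicontinuous on \(\cE^1\). It is nevertheless bounded
along Bergman potentials that converge at the rate above.

\begin{lem}[Entropy of Bergman potentials]\label{lem:entropy}
Let \(\phi=\frac1k\log\sum_j|\sigma_j|^2_{h^k}\) for some basis of
\(H^0(X,kL)\). If \(d_1(\phi,u)\leq A/k\) for some \(u\in\cK_A\), then
\(\Ent(\phi)\leq C\).
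\end{lem}

\begin{proof}
Put \(\rho=\mu_\phi/\mu_0\) and \(\omega_\phi=\omega+\ddc\phi\). The metric
\(k\omega_\phi\) is induced by a projective embedding, so the Gauss equation
gives \(\Ric\omega_\phi\leq(n+1)k\,\omega_\phi\). Therefore
\[
 \ddc\log\rho=\Ric\omega-\Ric\omega_\phi\geq-\omega-(n+1)k\,\omega_\phi .
\]
With \(m=(n+1)k+1\), this says that
\[
 \xi=\phi+\frac{\log\rho-\phi}{m}
\]
is \(\omega\)-psh. By \eqref{eq:gibbs}, \(\int\log^+\rho\,d\mu_u\leq A+\log2\).
Together with \eqref{eq:darvas}, this gives
\(\int(\xi-u)^+\,d\mu_u\leq C/k\). By \eqref{eq:max} and the triangle
inequality, \(d_1(\max\{\xi,u\},\phi)\leq C/k\). Now apply \eqref{eq:darvas}
with the measure \(\mu_\phi\):
\[
 \Ent(\phi)-\int\phi\,d\mu_\phi
 =m\int(\xi-\phi)\,d\mu_\phi
 \leq m\int|\max\{\xi,u\}-\phi|\,d\mu_\phi\leq C .
\]
Since \(\int|\phi|\,d\mu_\phi\leq C\), the lemma follows.
\end{proof}

Embed \(X\) in a projective space by \(L\). Let \(h_1\) be the resulting
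Fubini--Study metric on \(L\) and \(\omega_1\) its curvature. In homogeneous
coordinates, put
\[
 \delta(x,y)=\frac{|x\wedge y|}{|x|\,|y|}\leq1 .
\]
This function is comparable to the Riemannian distance on \(X\).

\begin{lem}[Separation of points]\label{lem:separate}
Let \(u\in\cK_A\), and define \(P_x\) using \(H_k(u)\). There is a Borel set
\(Y\subset X\) with \(\mu_u(X\setminus Y)\leq C/\log k\) such that
\[
 x\in Y,\quad \delta(x,y)\geq2k^{-1/4}
 \quad\Longrightarrow\quad
 \|P_x-P_y\|_2\geq\tfrac25 .
\]
\end{lem}

\begin{proof}
Let \(m=\lfloor\sqrt k\rfloor\). Give \((k-m)L\) the metric \(h^kh_1^{-m}\), and
give its space of sections, of dimension \(N'\), the \(L^2\) norm for the
measure \(e^{-(k-1)u}\mu_0\). Let \(K'\) be the sum of the squared pointwise
norms of an orthonormal basis, and put \(K=NB_u\).

For each \(x\) there is \(\ell_x\in H^0(X,L)\) with
\(|\ell_x(y)|^2_{h_1}=1-\delta(x,y)^2\). Multiplication by \(\ell_x^m\) does not
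increase \(L^2\) norms and preserves the pointwise norm at \(x\). Hence
\(K'\leq K\). On the other hand,
\[
 \int(1-K'/K)\,d\beta_u=1-N'/N\leq Ck^{-1/2}.
\]
Thus \(Y=\{K'\geq K/2\}\) satisfies \(\beta_u(X\setminus Y)\leq Ck^{-1/2}\). By
Proposition~\ref{prop:approx}(a) and \eqref{eq:darvas},
\[
 \int\log\frac{\mu_u}{\beta_u}\,d\mu_u
 =\Ent(u)-\int\bigl(k(u^{(k)}-u)+u\bigr)\,d\mu_u\leq C .
\]
Applying \eqref{eq:gibbs} to \(f=\frac12(\log k)\mathbf 1_{X\setminus Y}\) gives
\(\mu_u(X\setminus Y)\leq C/\log k\).

Let \(x\in Y\) and \(\delta(x,y)\geq2k^{-1/4}\). Choose a unit section
\(\sigma'\) with \(|\sigma'(x)|^2=K'(x)\), and put \(\sigma=\ell_x^m\sigma'\).
Then \(\|\sigma\|\leq1\), and
\[
 \|P_x\sigma\|^2=\frac{K'(x)}{K(x)}\geq\frac12,\qquad
 \|P_y\sigma\|^2\leq\bigl(1-\delta(x,y)^2\bigr)^m\leq e^{-3}<\frac1{16}.
\]
Hence \(\|P_x-P_y\|_2\geq2^{-1/2}-\frac14>\frac25\).
\end{proof}

\section{Random curves and holomorphic leaves}\label{sec:leaves}

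In this section \((u_t)\) is a geodesic with endpoints in \(\cK_A\). We fix a
rectangle
\[
 R=\{a<t<b,\ 0<\theta<r\},\qquad 0<a<b<1,\quad 0<r<1 .
\]
When \(u_0=0\), we also allow \(a=0\).

Let \(\phi\) be the Bergman geodesic of \(u\) on \([0,1]\), with data
\((\sigma_j,\lambda_j)\). Take independent standard complex Gaussian variables
\(g_{ij}\), and set
\[
 f_i(s,x)=\sum_jg_{ij}e^{s\lambda_j/2}\sigma_j(x),
 \qquad
 Z=\{f_1=\dots=f_n=0\}\subset\CC\times X .
\]
Along \(Z\), the Jacobian \(J=d_Xf_1\wedge\dots\wedge d_Xf_n\) is a holomorphic
section of \(K_X+nkL\).

Since \(kL\) is very ample, the \(1\)-jet of \((f_i)\) along \(X\) at any point
\((s,x)\) is a nondegenerate Gaussian vector. So the equations \(f=0\) define a
submanifold of codimension \(n\) in the space of triples \((s,x,g)\), and
\(f=J=0\) has codimension \(n+1\). By Sard's theorem and a dimension count,
almost surely \(Z\) is a smooth curve on which \(J\) has isolated zeros. Then
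\(p\colon Z\to\CC\) is a proper branched covering of degree \(d=k^nV\), with
ramification divisor \(\operatorname{div}J\). Crofton's formula gives
\begin{equation}\label{eq:crofton}
 \EE[Z]=(k\Omega_\phi)^n,\qquad
 \EE\sum_{x\in Z_s}\delta_x=d\,\mu_{\phi_t},
\end{equation}
where \(Z_s\) is the fiber over \(s\).

\begin{lem}[Counting branch points]\label{lem:count}
Let \(Z_R=Z\cap p^{-1}(R)\), and let \(\operatorname{ram}(Z_R)\) be its number
of ramification points, counted with multiplicity. Then
\[
 \EE\Bigl(\operatorname{ram}(Z_R)+\int_{Z_R}\omega\Bigr)\leq Crd .
\]
\end{lem}

\begin{proof}
\emph{Step 1: the expected ramification.}
Measure \(J\) using \(h^ke^{-k\phi}\) on \(kL\) and \(\omega\) on \(K_X\). The
Poincar\'e--Lelong formula on \(Z\) gives
\[
 p_*(\operatorname{div}J)
 =\ddc\sum_{x\in Z_s}\log|J|^2
 +p_*\bigl((nk\Omega_\phi-\Ric\omega)\wedge[Z]\bigr).
\]

Fix \((s,x)\), and use a unit frame and the Chern connection of
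\(h^ke^{-k\phi_t}\). The values \(f_i(x)\) and the derivatives
\(\nabla f_i(x)\) are independent. The values have constant variance, and the
covariance of each derivative is a constant multiple of the metric
\(\omega_{\phi_t}\). So, conditionally on \(f(s,x)=0\),
\[
 |J|^2=c\,\frac{\mu_{\phi_t}}{\mu_0}(x)\,|\det\Xi|^2,
\]
where \(\Xi\) is a standard Gaussian \(n\times n\) matrix and \(c\) does not
depend on \((s,x)\). The Kac--Rice formula weights this law by
\(|\det\Xi|^2\) and yields
\[
 \EE\sum_{x\in Z_s}\log|J|^2=d\,\bigl(\Ent(\phi_t)+c'\bigr),
\]
with \(c'\) independent of \(s\). It also shows that
\(\EE\sum\bigl|\log|J|^2\bigr|\) is locally bounded in \(s\), so expectation
commutes with \(\ddc\).

Put \(I(t)=(n+1)E(\phi_t)-\int\phi_t\,d\mu_{\phi_t}\). By \eqref{eq:push} with
\(\psi=0\), we have \(\ddc I=V^{-1}p_*(\omega\wedge\Omega_\phi^n)\). Recall that
\(-\Ric\omega\leq\omega\) and that \(E(u_t)\) is affine. Using
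\eqref{eq:crofton}, we obtain, over \(0<t<1\),
\begin{equation}\label{eq:count}
 \frac1d\,\EE\,p_*\bigl(\operatorname{div}J+\omega\wedge[Z]\bigr)\leq\ddc\Phi,
\end{equation}
where
\[
 \Phi(t)=\Ent(\phi_t)+n(n+1)k\bigl(E(\phi_t)-E(u_t)\bigr)+2I(t).
\]

\step{Step 2: the slopes of \(\Phi\).}
By \eqref{eq:count}, \(\Phi\) is convex. By Proposition~\ref{prop:approx}(b) and
Lemma~\ref{lem:entropy}, \(|\Phi|\leq C\) on \([0,1]\). Hence
\(\Phi'(b)\leq C\), and \(\Phi'(a)\geq-C\) if \(a>0\).

Suppose that \(a=0\) and \(u_0=0\). The derivatives at \(t=0\) of
\(\Ent(\phi_t)\) and of \(I(t)\) are
\[
 \frac nV\int\dot\phi_0\,\ddc\log\frac{\mu_{\phi_0}}{\mu_0}
 \wedge\omega_{\phi_0}^{n-1}
 \qquad\text{and}\qquad
 \frac nV\int\dot\phi_0\,\omega\wedge\omega_{\phi_0}^{n-1}.
\]
Both are bounded, by \eqref{eq:tcz} and Proposition~\ref{prop:approx}(c). The
same proposition bounds the derivative of the middle term of \(\Phi\). Thus
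\(\Phi'(0)\geq-C\) in this case as well. Integrating \eqref{eq:count} over \(R\)
finishes the proof.
\end{proof}

Let \(\cG\) be the set of holomorphic maps \(\gamma\colon R\to X\) with
\(\int_R\gamma^*\omega\leq\frac12\). A nonconstant entire curve of finite area
extends to a rational curve, and so has area at least \(1\). Brody's rescaling
lemma therefore gives
\begin{equation}\label{eq:brody}
 |\gamma'(s)|\leq C/\dist(s,\partial R)\qquad(\gamma\in\cG).
\end{equation}
In particular, \(\cG\) is compact for locally uniform convergence. For a form on
\(R\times X\), we write \(\gamma^*\) for the pullback by
\(s\mapsto(s,\gamma(s))\).

For a continuous subgeodesic \(\psi\) on \((0,1)\), put
\[
 g_\psi(t)=\int_X(\psi_t-u_t)\,d\mu_{u_t}.
\]

\begin{thm}[Holomorphic leaves]\label{thm:leaves}
Each function \(g_\psi\) is convex. Moreover, there is a positive measure
\(\PP\) on \(\cG\), of mass at least \(1-Cr\), with the following properties.
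\begin{enumerate}
\item[(a)] For every \(s\in R\), the image of \(\PP\) under
\(\gamma\mapsto\gamma(s)\) is at most \(\mu_{u_t}\).
\item[(b)] For every smooth subgeodesic \(\psi\) on \((0,1)\) and every
rectangle \(Q=(a',b')\times(0,r)\subset R\),
\[
 \int_{\cG}\Bigl(\int_Q\gamma^*\Omega_\psi\Bigr)d\PP(\gamma)
 \leq\frac r{4\pi}\int_{(a',b')}g_\psi'' .
\]
\end{enumerate}
\end{thm}

\begin{proof}
By \eqref{eq:push}, the function
\[
 G_k(t)=\int(\psi_t-\phi_t)\,d\mu_{\phi_t}+(n+1)E(\phi_t)
\]
is convex. As \(k\to\infty\), Proposition~\ref{prop:approx}(b) shows that it
converges to \(g_\psi(t)+(n+1)E(u_t)\). Hence \(g_\psi\) is convex, and
\(G_k''\to g_\psi''\) weakly.

By Riemann--Hurwitz, a component of \(Z_R\) of degree \(e\geq2\) has at least
\(e-1\geq e/2\) ramification points. Components of degree one are graphs, and at
most \(2\int_{Z_R}\omega\) of them have area greater than \(\frac12\). Define
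\[
 \PP_k=\frac1d\,\EE\sum_\gamma\delta_\gamma ,
\]
the sum being over those \(\gamma\in\cG\) whose graph is a component of \(Z_R\).
By Lemma~\ref{lem:count}, the mass of \(\PP_k\) lies between \(1-Cr\) and \(1\).

By \eqref{eq:crofton}, the law of \(\gamma(s)\) under \(\PP_k\) is at most
\(\mu_{\phi_t}\). By \eqref{eq:crofton} and \eqref{eq:push}, for
\(0\leq\chi\in C_c^\infty(a,b)\),
\[
 \int_\cG\int_R\chi(t)\,\gamma^*\Omega_\psi\,d\PP_k
 \leq\frac r{4\pi}\int\chi\,G_k''.
\]
Let \(\PP\) be a weak limit of a subsequence of \((\PP_k)\). Evaluation at \(s\)
is continuous on \(\cG\), which gives (a). The inner integral above is
nonnegative and lower semicontinuous in \(\gamma\), so the inequality passes to
the limit. Letting \(\chi\) increase to the indicator function of \((a',b')\)
gives (b).
\end{proof}

\section{From leaves to uniqueness}\label{sec:unique}

The leaves were obtained by letting the level of quantization tend to infinity.
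We now compare them using a fixed level \(k\).

\begin{thm}[Propagation of coincidence]\label{thm:main}
Let \((u_t)\) and \((v_t)\) be geodesics with endpoints in \(\cK_A\). Assume one
of the following.
\begin{enumerate}
\item[(I)] \(0<\tau<\frac12\), and \(u=v\) on \([0,2\tau]\).
\item[(II)] \(\tau=0\), \(u_0=v_0=0\), and
\(\|\dot u_0-\dot v_0\|_{L^1(\mu_0)}\leq1/k\).
\end{enumerate}
Then, for every \(t_1\in(\tau,1)\),
\[
 W_1(\mu_{u_{t_1}},\mu_{v_{t_1}})\leq C/\log\log k .
\]
\end{thm}

\begin{proof}
Put \(b=(1+t_1)/2\), and take \(r\leq\min\{t_1-\tau,\,b-t_1\}\). In case (I),
also require \(r\leq\tau/2\). Set
\[
 R=(\tau,b)\times(0,r),\qquad Q=(\tau,\tau+r)\times(0,r).
\]
Let \(\PP\) and \(\PP'\) be the measures given by Theorem~\ref{thm:leaves} for
\(u\) and \(v\) on \(R\). Put \(\mu=\mu_{u_\tau}=\mu_{v_\tau}\).

Let \(\psi\) be the Bergman geodesic of \(u\) on \([\tau,2\tau]\) in case (I),
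and on \([0,1]\) in case (II). Let \(\Lambda\) be its generator, and define
\(\psi'\) and \(\Lambda'\) in the same way from \(v\). Both generators are
self-adjoint for the same norm \(H_k(u_\tau)\), which we use to define \(P_x\).
In case (I), \(\Lambda=\Lambda'\). In case (II),
Proposition~\ref{prop:approx}(c) and the bound
\(\|T(f)\|_1\leq N\int|f|\,d\beta_0\) give
\begin{equation}\label{eq:trace}
 \|\Lambda-\Lambda'\|_1\leq CN .
\end{equation}

\step{Step 1: the leaves have small area in \(\CP^{N-1}\).}
We claim that
\begin{equation}\label{eq:area}
 \int_\cG\int_Qk\,\gamma^*\Omega_\psi\,d\PP\leq Cr .
\end{equation}

In case (I), Proposition~\ref{prop:approx} and \eqref{eq:darvas} give
\(|g_\psi|\leq C/k\) on \([\tau,2\tau]\) and \(|g_{u^{(k)}}|\leq C/k\) on
\((0,1)\). Both functions are convex. By Theorem~\ref{thm:bern}(b),
\(g_\psi\geq g_{u^{(k)}}\) on \([\tau,2\tau]\), with equality at \(\tau\).
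Therefore their right derivatives satisfy
\[
 g_\psi'(\tau)\geq g_{u^{(k)}}'(\tau)\geq-C/k,
 \qquad
 g_\psi'(\tau+r)\leq C/k .
\]
Now \eqref{eq:area} follows from Theorem~\ref{thm:leaves}(b).

In case (II), put \(\tilde\psi_t=(1-1/k)(\psi_t-\psi_0)\). Since
\(\psi_0=O(k^{-2})\) in \(C^2\), we have
\(\Omega_{\tilde\psi}\geq\frac12\Omega_\psi\). As before,
\(|g_{\tilde\psi}|\leq C/k\) on \((0,1)\), so \(g_{\tilde\psi}'(r)\leq C/k\).
Also \(g_{\tilde\psi}(t)\to0\) as \(t\downarrow0\). By \eqref{eq:concave},
\(\int u_t\,d\mu_{u_t}\leq tE(u_1)\). Hence Proposition~\ref{prop:approx}(c)
gives
\[
 g_{\tilde\psi}'(0^+)
 \geq(1-1/k)\int\dot\psi_0\,d\mu_0-E(u_1)\geq-C/k .
\]
Apply Theorem~\ref{thm:leaves}(b) to \(\tilde\psi\) to get \eqref{eq:area}. In
both cases, the same estimate holds for \(\psi'\) and \(\PP'\).

\step{Step 2: the leaves follow a unitary flow.}
Every \(\gamma\in\cG\) has finite Dirichlet energy. So the limit
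\[
 \gamma_\theta=\lim_{t\downarrow\tau}\gamma(t+i\theta)
\]
exists for almost every \(\theta\). By Fubini's theorem and
Theorem~\ref{thm:leaves}(a), for almost every \(\theta\) the law of
\(\gamma_\theta\) under \(\PP\), and under \(\PP'\), is at most \(\mu\).

Identify \([z]\in\CP^{N-1}\) with the orthogonal projection onto
\(\sum_j\bar z_j\sigma_j\). This is an isometric embedding for
\(\|\cdot\|_2\), up to a universal factor. The map \eqref{eq:F} then satisfies
\[
 F(\tau+i\theta,x)=U_\theta P_xU_\theta^*,
 \qquad U_\theta=e^{-i\theta\Lambda/2}.
\]
The map \(f(s)=F(s,\gamma(s))\) is holomorphic, so its Dirichlet energy on \(Q\)
is a universal multiple of \(\int_Qk\,\gamma^*\Omega_\psi\). The trace
inequality on a square reads
\[
 \frac1{r^2}\int_0^r\!\!\int_0^r
 \|f(\tau+i\theta)-f(\tau+i\theta_0)\|_2^2\,d\theta\,d\theta_0
 \leq C\int_Q\|\nabla f\|_2^2 .
\]
Its constant does not depend on \(r\) or on the dimension of the target. By
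\eqref{eq:area}, we can choose \(\theta_0\) such that
\begin{equation}\label{eq:follow}
 \int_\cG\frac1r\int_0^r
 \bigl\|P_{\gamma_\theta}
 -U_{\theta_0-\theta}P_{\gamma_{\theta_0}}U_{\theta_0-\theta}^*\bigr\|_2^2
 \,d\theta\,d\PP\leq Cr .
\end{equation}
We can arrange that the same estimate holds, with the same \(\theta_0\), for
\(\PP'\) and \(U'_\theta=e^{-i\theta\Lambda'/2}\), and that both laws of
\(\gamma_{\theta_0}\) are at most \(\mu\).

\step{Step 3: matching the leaves along \(t=\tau\).}
The two laws of \(\gamma_{\theta_0}\) are at most the probability measure
\(\mu\), and have mass at least \(1-Cr\). Their minimum therefore has mass at
least \(1-2Cr\). Disintegrate \(\PP\) and \(\PP'\) with respect to
\(\gamma_{\theta_0}\), and integrate the product of the conditional measures
against this minimum. We obtain a measure \(\Pi\) on pairs \((\gamma,\zeta)\) of
mass at least \(1-2Cr\). Its marginals are at most \(\PP\) and \(\PP'\), and
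\(\gamma_{\theta_0}=\zeta_{\theta_0}\) almost everywhere.

For \(|\vartheta|\leq r\), we claim that
\begin{equation}\label{eq:flows}
 \int_X\|U_\vartheta P_xU_\vartheta^*
 -U'_\vartheta P_xU_\vartheta'^{*}\|_2^2\,d\mu(x)\leq Cr .
\end{equation}
This is trivial in case (I). In case (II), we have \(\mu\leq2\beta_0\) and
\(\int P_x\,d\beta_0=\mathrm{Id}/N\). The integral is therefore at most
\[
 \frac CN\|U_\vartheta-U'_\vartheta\|_2^2
 \leq\frac {2C}N\|U_\vartheta-U'_\vartheta\|_1
 \leq\frac{Cr}N\|\Lambda-\Lambda'\|_1 ,
\]
by Duhamel's formula. Thus \eqref{eq:flows} follows from \eqref{eq:trace}.

Combining \eqref{eq:follow}, its analogue for \(v\), and \eqref{eq:flows} gives
\[
 \int\frac1r\int_0^r\|P_{\gamma_\theta}-P_{\zeta_\theta}\|_2^2
 \,d\theta\,d\Pi\leq Cr .
\]
Call a pair \emph{good} if the set
\[
 \Theta=\{\theta\in(0,r)\mid\delta(\gamma_\theta,\zeta_\theta)\leq2k^{-1/4}\}
\]
has length at least \(r/2\). By Lemma~\ref{lem:separate} and Markov's
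inequality, the good pairs have \(\Pi\)-measure at least \(1-C(r+1/\log k)\).

\step{Step 4: analytic continuation.}
Fix a good pair with \(\gamma\neq\zeta\), and let \(s_1=t_1+ir/2\). The function
\(\log\delta(\gamma,\zeta)^2\) is nonpositive and satisfies
\[
 \ddc\log\delta(\gamma,\zeta)^2\geq-\gamma^*\omega_1-\zeta^*\omega_1 .
\]
Let \(q\geq0\) be the Green potential on \(R\) with
\(\ddc q=-\gamma^*\omega_1-\zeta^*\omega_1\). Then \(q(s_1)\leq C\). Indeed, on
the disc \(D(s_1,r/4)\) the measure has density \(O(r^{-2})\), by
\eqref{eq:brody}. Outside this disc the Green function with pole \(s_1\) is
bounded, by comparison with a strip of width \(r\), and the measure has bounded
mass.

The function \(\log\delta(\gamma,\zeta)^2-q\) is subharmonic and nonpositive.
Its upper limits along horizontal lines at the points of \(\tau+i\Theta\) are at
most \(-\frac14\log k\). The harmonic measure of \(\tau+i\Theta\) in \(R\), seen
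from \(\tau+r+ir/2\), is bounded below by an absolute constant. By a Harnack
chain of \(O(1/r)\) discs, the harmonic measure seen from \(s_1\) is at least
\(e^{-C/r}\). The two-constants theorem now gives
\[
 \delta(\gamma(s_1),\zeta(s_1))\leq C\exp\bigl(-e^{-C_1/r}\log k\bigr).
\]

The image of the good part of \(\Pi\) under evaluation at \(s_1\) has marginals
at most \(\mu_{u_{t_1}}\) and \(\mu_{v_{t_1}}\). Completing it to a coupling of
these two measures, we find
\[
 W_1(\mu_{u_{t_1}},\mu_{v_{t_1}})
 \leq C\Bigl(r+\frac1{\log k}+\exp\bigl(-e^{-C_1/r}\log k\bigr)\Bigr).
\]
Take \(r=2C_1/\log\log k\), so that the last term is \(\exp(-\sqrt{\log k})\).
This choice is admissible for large \(k\). For bounded \(k\), the assertion is
trivial.
\end{proof}

\begin{proof}[Proof of Theorem B]
Apply case (II) with \(k=\lfloor1/\epsilon\rfloor\). If this integer is not
large, the estimate is trivial.
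\end{proof}

\begin{proof}[Proof of Theorem A]
Assume (i). The geodesics agree between the two given times. By reversing time,
it suffices to prove equality after the second one. After restricting and
rescaling the interval, we are in case (I), for every \(k\). Assume instead
(ii). After replacing \(\omega\) by \(\omega+\ddc u_0\), which preserves
finiteness of entropy, we are in case (II), for every \(k\).

Letting \(k\to\infty\) gives \(\mu_{u_t}=\mu_{v_t}\) for \(\tau<t<1\), so
\(u_t-v_t\) is constant on \(X\). The affine functions \(E(u_t)\) and \(E(v_t)\)
coincide. In case (I) they agree on an interval, and in case (II) they have the
same initial value and slope, by \eqref{eq:tangent}. Hence the constant is zero.
Equality at \(t=1\) follows by continuity.
\end{proof}

\begin{rem}[A uniform form of non-branching]
The set \(\cK_A\) is \(d_1\)-compact \cite{BBEGZ19}, and geodesics depend
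continuously on their endpoints \cite{BDL17}. So Theorem~A(i) has the following
consequence. Given \(A\), \(\tau\in(0,1)\) and \(\eta>0\), there is
\(\epsilon>0\) such that geodesics with endpoints in \(\cK_A\) satisfy
\[
 d_1(u_0,v_0)+d_1(u_\tau,v_\tau)<\epsilon
 \quad\Longrightarrow\quad
 d_1(u_1,v_1)<\eta .
\]
\end{rem}

\section{Branching below \texorpdfstring{\(L\log L\)}{L log L}}\label{sec:sharp}

We first spread a point mass over rapidly decreasing atoms without changing its
exterior potential.

\begin{lem}[A Wolff--Denjoy measure]\label{lem:wolff}
There is a probability measure \(\nu=\sum_jm_j\delta_{z_j}\), with \(m_j>0\),
\(|z_j|<1\) and \(\sup_j|z_j|=1\), such that
\(\sum_jm_j^\epsilon<\infty\) for every \(\epsilon>0\), and
\[
 G(z):=\sum_jm_j\log|z-z_j|^2=\log|z|^2\qquad\text{for }|z|>1 .
\]
\end{lem}

\begin{proof}
Put \(r_l=e^{-1/l}\), \(M_l=3l^3\) and \(N_l=2M_{l+1}\). Define recursively
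\[
 \nu_l=\frac{2^{-l}}{N_l}\sum_{\zeta^{N_l}=1}
 \bigl(1+Q_l(\zeta)\bigr)\,\delta_{r_l\zeta},
\]
where \(Q_1=0\) and, for \(l\geq2\),
\[
 Q_l(\zeta)=-2^{l+1}\operatorname{Re}
 \sum_{M_l\leq q<M_{l+1}}c_{l,q}\,(r_l\zeta)^{-q},
 \qquad
 c_{l,q}=\int z^q\,d(\nu_1+\dots+\nu_{l-1}).
\]
Inductively \(|c_{l,q}|\leq r_{l-1}^q\), and \(r_{l-1}/r_l\leq e^{-1/l^2}\).
Hence \(|Q_l|\leq2^{l+2}l^2e^{-3l}\leq\frac12\), and \(\nu_l\) is a positive
measure of mass \(2^{-l}\).

For \(l\geq2\), the \(q\)th moment of \(\nu_l\) is zero if \(1\leq q<M_l\), and
is \(-c_{l,q}\) if \(M_l\leq q<M_{l+1}\). The moments of \(\nu_1\) vanish for
\(1\leq q<M_2\). So all moments of positive order of \(\nu=\sum_l\nu_l\) vanish,
which gives the formula for \(G\). Finally, \(\nu_l\) has \(O(l^3)\) atoms, each
of mass at most \(2^{-l}\).
\end{proof}

\begin{proof}[Proof of Theorem C]
For \(\kappa\in[0,1]\), put
\[
 \eta(\kappa)=-\kappa\log\kappa-(1-\kappa)\log(1-\kappa),
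 \qquad
 \lambda(\kappa)=\tfrac12(\kappa-\tfrac12)_+^2 .
\]
Then \(\eta''\leq-4\), \(0\leq\lambda'\leq\frac12\) and
\(0\leq\lambda''\leq1\). Write \(y=t+\log|z|^2\) and \(D=G-\log|z|^2\), and
define
\begin{equation}\label{eq:W}
 \begin{aligned}
 W(t,z)&=\max_{\kappa}\bigl(\kappa y+\lambda(\kappa)D+\eta(\kappa)\bigr)\\
 &=\max_\kappa\bigl(\kappa t+(\kappa-\lambda(\kappa))\log|z|^2
 +\lambda(\kappa)G+\eta(\kappa)\bigr),
 \end{aligned}
\end{equation}
with the convention \(0\cdot\infty=0\). The last expression in parentheses is
psh in \((s,z)\) and jointly upper semicontinuous, so \(W\) is psh. Without the
term \(\lambda D\), the maximum would be \(U=\log(1+e^y)\), attained at
\(\kappa=e^y/(1+e^y)\). Set \(v_t=W-\log(1+|z|^2)\).

\step{Step 1: branching.}
For \(|z|>1\), we have \(D=0\) and \(W=U\). For \(|z|\leq1\), the maximum
principle gives \(G\leq0\). The \(\kappa\)-derivative in \eqref{eq:W} is then at
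most \(t+\frac12\log|z|^2\) for \(\kappa\geq\frac12\). If this number is
nonpositive, the maximum is attained where \(\lambda=0\), and \(y\leq0\), so
again \(W=U\).

Thus \(v_t=u_t\) for \(t\leq0\). For \(|t|\leq1\), we have \(W=U\) outside the
annulus \(e^{-1}\leq|z|\leq1\), and \(0\leq W\leq C\) on it. So \(v\) is a
bounded subgeodesic, Lipschitz in \(t\). If \(t>0\), choose an atom \(z_j\) at
which \(y>0\). There \(G=-\infty\), only \(\kappa\leq\frac12\) contributes to
the maximum, and \(W<U\). Hence \(v_t\neq u_t\).

\step{Step 2: the geodesic equation.}
It remains to work on \(\frac13<|z|<2\). There the functions
\[
 G_M=\sum_{j\leq M}m_j\log|z-z_j|^2+\sum_{j>M}m_j\log9
\]
decrease to \(G\). Put \(D_M=G_M-\log|z|^2\). Since \(D\leq\log9<3\) on the
closed annulus, upper semicontinuity gives \(D_M\leq3\) for large \(M\).

Define \(W_M\) by \eqref{eq:W} with \(G_M\) in place of \(G\). These are bounded
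psh functions decreasing to \(W\). Away from \(z_1,\dots,z_M\), the function of
\(\kappa\) being maximized has second derivative at most \(-1\). Its maximizer
\(\kappa(t,z)\) therefore solves
\begin{equation}\label{eq:critical}
 y+\lambda'(\kappa)D_M+\eta'(\kappa)=0,
\end{equation}
is locally Lipschitz, and satisfies
\(|\nabla\kappa|\leq|\nabla y|+\lambda'(\kappa)|\nabla D_M|\). Since \(y\) and
\(D_M\) are pluriharmonic,
\begin{equation}\label{eq:rank}
 \partial W_M=\kappa\,\partial y+\lambda(\kappa)\,\partial D_M,
 \qquad
 \bar\partial\partial W_M
 =\bar\partial\kappa\wedge\bigl(\partial y+\lambda'(\kappa)\,\partial D_M\bigr).
\end{equation}
The last form has square zero. The lines \(\{z=z_j\}\) are pluripolar and carry
no Monge--Amp\`ere mass. Thus \((\ddc W_M)^2=0\), and monotone convergence gives
\((\ddc W)^2=0\). So \(v\) is a bounded weak geodesic.

\step{Step 3: the densities.}
Where \(\lambda'(\kappa)>0\), we have \(\eta'(\kappa)<0\), so
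\eqref{eq:critical} gives \(-\lambda'(\kappa)D_M\leq C\). For each \(j\leq M\),
also \(-D_M\geq m_j\bigl|\log|z-z_j|\bigr|-C\). Consequently
\[
 \lambda'(\kappa)|\nabla G_M|\leq C\sum_j\Gamma_j,
 \qquad
 \Gamma_j(z)=\frac{m_j}{|z-z_j|\bigl(1+m_j\bigl|\log|z-z_j|\bigr|\bigr)} .
\]
The measure \(\ddc W_M(t,\cdot)\) has no atoms, since its potential is bounded.
By \eqref{eq:rank}, its density is at most \(C(1+\sum_j\Gamma_j)^2\), uniformly
in \(M\) and \(t\).

Fix \(\alpha\in[0,1)\), and consider the convex function
\(\Psi(x)=x^2\log^\alpha(e+x)\). Put \(\epsilon=(1-\alpha)/2\) and
\(c_j=m_j^\epsilon/\sum_im_i^\epsilon\). Then
\(\Gamma_j/c_j\leq C/|z-z_j|\). By Jensen's inequality and the substitution
\(\ell=-\log|z-z_j|\),
\[
 \begin{aligned}
 \int\Psi\Bigl(\sum_j\Gamma_j\Bigr)
 &\leq\sum_jc_j\int\Psi(\Gamma_j/c_j)\\
 &\leq C\sum_j\frac{m_j^2}{c_j}
 \int_0^\infty\frac{(1+\ell)^\alpha}{(1+m_j\ell)^2}\,d\ell
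 \leq C\sum_jm_j^{1-\alpha-\epsilon}<\infty ,
 \end{aligned}
\]
where the area integrals are over the annulus and \(C\) now depends on
\(\alpha\). The common majorant of the densities thus lies in
\(L(\log L)^\alpha\). It also dominates the weak limit
\(\ddc W(t,\cdot)=\mu_{v_t}\), which completes the proof.
\end{proof}

\begin{thebibliography}{BBEGZ19}

\bibitem[BK77]{BK77} E. Bedford and M. Kalka, \emph{Foliations and complex
Monge--Amp\`ere equations}, Comm. Pure Appl. Math. 30 (1977), 543--571.

\bibitem[BB17]{BB17} R. Berman and B. Berndtsson, \emph{Convexity of the
K-energy on the space of K\"ahler metrics and uniqueness of extremal metrics},
J. Amer. Math. Soc. 30 (2017), 1165--1196.

\bibitem[BB22]{BB22} R. Berman and B. Berndtsson, \emph{Moser--Trudinger type
inequalities for complex Monge--Amp\`ere operators and Aubin's ``hypoth\`ese
fondamentale''}, Ann. Fac. Sci. Toulouse Math. 31 (2022).

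\bibitem[BBEGZ19]{BBEGZ19} R. Berman, S. Boucksom, P. Eyssidieux, V. Guedj and
A. Zeriahi, \emph{K\"ahler--Einstein metrics and the K\"ahler--Ricci flow on log
Fano varieties}, J. Reine Angew. Math. 751 (2019), 27--89.

\bibitem[BDL17]{BDL17} R. Berman, T. Darvas and C. H. Lu, \emph{Convexity of the
extended K-energy and the large time behavior of the weak Calabi flow}, Geom.
Topol. 21 (2017), 2945--2988.

\bibitem[Bern09]{Bern09} B. Berndtsson, \emph{Curvature of vector bundles
associated to holomorphic fibrations}, Ann. of Math. 169 (2009), 531--560.

\bibitem[Bern18]{Bern18} B. Berndtsson, \emph{Probability measures associated to
geodesics in the space of K\"ahler metrics}, in Algebraic and Analytic
Microlocal Analysis, Springer, 2018; arXiv:0907.1806.

\bibitem[BP08]{BP08} B. Berndtsson and M. P\u{a}un, \emph{Bergman kernels and
the pseudoeffectivity of relative canonical bundles}, Duke Math. J. 145 (2008),
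341--378.

\bibitem[Chen00]{Chen00} X. Chen, \emph{The space of K\"ahler metrics}, J.
Differential Geom. 56 (2000), 189--234.

\bibitem[CT08]{CT08} X. Chen and G. Tian, \emph{Geometry of K\"ahler metrics and
foliations by holomorphic discs}, Publ. Math. IH\'ES 107 (2008), 1--107.

\bibitem[CTW17]{CTW17} J. Chu, V. Tosatti and B. Weinkove, \emph{On the
\(C^{1,1}\) regularity of geodesics in the space of K\"ahler metrics}, Ann. PDE
3 (2017), Paper No. 15.

\bibitem[Dar15]{Dar15} T. Darvas, \emph{The Mabuchi geometry of finite energy
classes}, Adv. Math. 285 (2015), 182--219.

\bibitem[Dar26]{Dar26} T. Darvas, \emph{A decade of metric geometry in the space
of K\"ahler metrics}, arXiv:2604.18981.

\bibitem[DLR20]{DLR20} T. Darvas, C. H. Lu and Y. A. Rubinstein,
\emph{Quantization in geometric pluripotential theory}, Comm. Pure Appl. Math.
73 (2020), 1100--1138.

\bibitem[Den24]{Den24} A. Denjoy, \emph{Sur les s\'eries de fractions
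rationnelles}, Bull. Soc. Math. France 52 (1924), 418--434.

\bibitem[dT04]{dT04} H. de Th\'elin, \emph{Sur la laminarit\'e de certains
courants}, Ann. Sci. \'Ecole Norm. Sup. 37 (2004), 304--311.

\bibitem[DGL21]{DGL21} E. Di Nezza, V. Guedj and C. H. Lu, \emph{Finite entropy
vs finite energy}, Comment. Math. Helv. 96 (2021), 389--419.

\bibitem[Dinew09]{Dinew09} S. Dinew, \emph{Uniqueness in
\(\mathcal E(X,\omega)\)}, J. Funct. Anal. 256 (2009), 2113--2122.

\bibitem[Dinh05]{Dinh05} T.-C. Dinh, \emph{Suites d'applications m\'eromorphes
multivalu\'ees et courants laminaires}, J. Geom. Anal. 15 (2005), 207--227.

\bibitem[Don99]{Don99} S. K. Donaldson, \emph{Symmetric spaces, K\"ahler
geometry and Hamiltonian dynamics}, Amer. Math. Soc. Transl. Ser. 2, 196 (1999),
13--33.

\bibitem[Don05]{Don05} S. K. Donaldson, \emph{Scalar curvature and projective
embeddings, II}, Q. J. Math. 56 (2005), 345--356.

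\bibitem[Duj03]{Duj03} R. Dujardin, \emph{Laminar currents in \(\mathbb P^2\)},
Math. Ann. 325 (2003), 745--765.

\bibitem[Duj10]{Duj10} R. Dujardin, \emph{Wermer examples and currents}, Geom.
Funct. Anal. 20 (2010), 398--415.

\bibitem[Paul12]{Paul12} S. T. Paul, \emph{Hyperdiscriminant polytopes, Chow
polytopes and Mabuchi energy asymptotics}, Ann. of Math. 175 (2012), 255--296.

\bibitem[PS06]{PS06} D. H. Phong and J. Sturm, \emph{The Monge--Amp\`ere
operator and geodesics in the space of K\"ahler potentials}, Invent. Math. 166
(2006), 125--149.

\bibitem[RS14]{RS14} T. Rajala and K.-T. Sturm, \emph{Non-branching geodesics
and optimal maps in strong \(CD(K,\infty)\)-spaces}, Calc. Var. Partial
Differential Equations 50 (2014), 831--846.

\bibitem[RZ17]{RZ17} Y. A. Rubinstein and S. Zelditch, \emph{The Cauchy problem
for the homogeneous Monge--Amp\`ere equation, III. Lifespan}, J. Reine Angew.
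Math. 724 (2017), 105--143.

\bibitem[Sem92]{Sem92} S. Semmes, \emph{Complex Monge--Amp\`ere and symplectic
manifolds}, Amer. J. Math. 114 (1992), 495--550.

\bibitem[Wol21]{Wol21} J. Wolff, \emph{Sur les s\'eries
\(\sum A_k/(z-\alpha_k)\)}, C. R. Acad. Sci. Paris 173 (1921).

\bibitem[Xiao26]{Xiao26} X. Xiao, \emph{Nonuniqueness of model potentials and
weak geodesic rays}, arXiv:2609.03296.

\bibitem[YY26]{YY26} Y. Yang and Z. You, \emph{Foliations and laminar currents
for \(C^2\) maximal plurisubharmonic functions}, arXiv:2610.28262.

\bibitem[Zel98]{Zel98} S. Zelditch, \emph{Szeg\H{o} kernels and a theorem of
Tian}, Internat. Math. Res. Notices 1998, no. 6, 317--331.

\end{thebibliography}
\end{document}
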